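\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\title{On the optimal shape of an insulating layer around a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the convective heat loss of a convex body $\Omega\subset\R^n$ among all insulating layers of a given volume. The volume is arbitrary and no restriction is placed on the shape of the layer. For a good insulator the answer depends on the least homogeneity $\gamma(\Omega)$ of a positive harmonic function vanishing on a tangent cone of $\Omega$. If $\gamma(\Omega)>1/2$, which covers all planar bodies and all $C^1$ bodies, the optimal shape is unique, smooth and convex. If $\gamma(\Omega)<1/2$, as for a cube in $\R^3$, no convex shape is optimal. For moderate insulators convexity can fail in every dimension $n\ge2$, even around smooth bodies.
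\end{abstract}

\section{Introduction}

A hot body can be protected from heat loss by wrapping it in a poor conductor. Since the material has a cost, one would like to know which wrapping of a given volume works best. This paper studies the question for convex bodies.

Let $n\ge2$ and let $\Omega\subset\R^n$ be a \emph{convex body}, that is, a non-empty, bounded, open, convex set. It is held at temperature $1$ in an environment at temperature $0$. If the insulator fills $A\setminus\Omega$, where $A\supseteq\Omega$ is a bounded Lipschitz open set, the temperature $u_A$ minimizes
\[
\int_A|\nabla v|^2\,dx+\beta\int_{\partial A}v^2\,d\Hn
\]
among all $v\in H^1(A)$ equal to $1$ in $\Omega$. The minimum value is the rate of heat loss. The function $u_A$ is harmonic in $A\setminus\overline\Omega$ and satisfies $\partial_\nu u_A+\beta u_A=0$ on $\partial A\setminus\overline\Omega$. We extend it by zero outside $A$. The constant $\beta>0$ is the convection coefficient divided by the conductivity of the layer, so a good insulator corresponds to a large $\beta$.

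To allow every shape, including those with holes and cracks, we follow \cite{BL,CK} and set
\[
\E(v)=\int_{\R^n}|\nabla v|^2\,dx+\beta\int_{J_v}(v_+^2+v_-^2)\,d\Hn
\]
on the class
\[
\mathcal K=\{v\in SBV(\R^n):\ 0\le v\le1,\ v=1\text{ in }\Omega,\ |\{v>0\}|<\infty\}.
\]
For $m>0$ and $\lambda>0$ we consider the problem
\begin{equation}\label{Pm}
\inf\{\E(v):\ v\in\mathcal K,\ |\{v>0\}\setminus\Omega|\le m\}
\end{equation}
and its penalized form
\begin{equation}\label{Pl}
\inf\{\F_\lambda(v):\ v\in\mathcal K\},\qquad \F_\lambda(v)=\E(v)+\lambda|\{v>0\}|.
\end{equation}
A set $A$ is called \emph{optimal} if $u_A$ is a minimizer.

Existence and partial regularity for \eqref{Pl} are proved in \cite{BL,CK,K}. Much less is known about the shape of the minimizers. The case of a ball is solved in \cite{BNNT}. Labourie and Milakis \cite{LM} constructed calibrations for the ball, and for situations in which it is best to use no insulator at all. For a general body, Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT} single out the description of the optimal layer as the ultimate goal. They approach it by a first-order expansion of the energy of thin normal graphs over $\partial\Omega$. Thin-layer models are also the subject of \cite{AKK} and of the survey \cite{CNT}. We are not aware of any description of a non-trivial minimizer for a non-radial body and a volume that is not small.

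Formally, $\beta=\infty$ gives the exterior Bernoulli problem. For a convex body its solution is unique, smooth and convex \cite{HS}. Convexity persists if the volume term is replaced by the perimeter \cite{MS}. One may therefore expect the optimal insulator of a convex body to be convex. We show that this is false in general, and we determine when it is true for large $\beta$, up to one borderline case.

For $x\in\partial\Omega$ let $T_x=\bigcup_{s>0}s(\Omega-x)$ be the tangent cone. Let $\gamma(x)>0$ be the number such that $\gamma(x)(\gamma(x)+n-2)$ is the first Dirichlet eigenvalue of $\Sp^{n-1}\setminus\overline{T_x}$, and put
\[
\gamma(\Omega)=\inf_{x\in\partial\Omega}\gamma(x).
\]
We denote by $A_0\supset\overline\Omega$ the solution of the Bernoulli problem with $|A_0\setminus\Omega|=m$ (see Section~\ref{sec:bern}). Its boundary $\Gamma_0$ has outer normal $\nu_0$ and mean curvature $H_0$, the sum of the principal curvatures. For a function $f$ on $\Gamma_0$, let $\Lambda f$ be the outer normal derivative on $\Gamma_0$ of the harmonic function in $A_0\setminus\overline\Omega$ equal to $f$ on $\Gamma_0$ and to $0$ on $\partial\Omega$. Our main results are the following two theorems.

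\begin{teor}\label{T1}
Let $\Omega$ be a convex body with $\gamma(\Omega)>1/2$, and let $m>0$. There is $\beta_0=\beta_0(\Omega,m)$ such that, for $\beta\ge\beta_0$, problem \eqref{Pm} has exactly one minimizer. It equals $u_A$, where $A\supset\overline\Omega$ is a convex body whose boundary is smooth and has positive principal curvatures. Moreover
\[
\partial A=\{y+\eta(y)\nu_0(y):y\in\Gamma_0\},\qquad \eta=\beta^{-1}\eta_1+O(\beta^{-2})\quad\text{in }C^2(\Gamma_0),
\]
where $\eta_1$, together with a constant $c_1$, is the unique solution of
\begin{equation}\label{eta1}
(\Lambda+H_0)\eta_1=c_1-\frac{H_0}2,\qquad\int_{\Gamma_0}\eta_1\,d\Hn=0.
\end{equation}
\end{teor}

\begin{teor}\label{T2}
Let $\Omega$ be a convex body, let $m>0$, and suppose that $\gamma(x_0)<1/2$ at some $x_0\in\partial\Omega$.
\begin{itemize}
\item[(i)] For every $\beta>0$, every minimizer $v$ of \eqref{Pm} satisfies $\Hn(J_v\cap B_r(x_0))>0$ for all $r>0$.
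\item[(ii)] If $v_\beta$ are minimizers, then $|\{v_\beta>0\}\triangle A_0|\to0$ as $\beta\to\infty$. For $\beta$ large, no convex set is optimal.
\end{itemize}
The same statements hold for \eqref{Pl} with $\lambda$ fixed, $A_0$ being the corresponding Bernoulli solution.
\end{teor}

Theorem~\ref{T1} applies to every planar convex body and to every $C^1$ convex body. Theorem~\ref{T2} applies to every vertex of a cube in $\R^n$, $n\ge3$ (Proposition~\ref{prop:cube}). Thus a good insulator around a square is smooth and convex. Around a cube it asymptotically fills a convex set containing the closed cube, and yet it must have a cavity or a crack at each vertex.

The restriction on $\beta$ in Theorem~\ref{T1} cannot be dropped, even in the plane or for smooth bodies.

\begin{teor}\label{T3}
Let $n=2$, $\beta=1$ and $\lambda=1/4$. Let $\Omega$ be a convex polygon having a vertex of angle $\omega$ with $\sin(\omega/2)\le1/4$, whose two adjacent sides have length at least $540$. Then no convex set is optimal for \eqref{Pl}.
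\end{teor}

\begin{cor}\label{C4}
For every $n\ge2$ there exist $\beta,m>0$ and a convex body with smooth boundary and positive principal curvatures such that \eqref{Pm} has minimizers, but no convex set is optimal.
\end{cor}

The proof of Theorem~\ref{T1} uses the calibration method of Alberti, Bouchitt\'e and Dal Maso \cite{ABD}, which was adapted to $\E$ in \cite{LM}. We build the calibration from the dilates of a single solution, in the spirit of Weierstrass fields and of Lavrentiev's comparison principle. The main difficulty, absent in the radial case, is that the temperature is not constant on the free boundary. The exponent $1/2$ is the usual critical one for energies of Mumford--Shah type. Here it is also the threshold for the boundedness of the calibration.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:large} constructs the optimal layer and proves Theorem~\ref{T1}. Section~\ref{sec:loss} contains the proofs of Theorems~\ref{T2} and~\ref{T3} and of Corollary~\ref{C4}.

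\section{Notation and tools}\label{sec:tools}

Unless stated otherwise, $0\in\Omega$. We write $d(x)=\operatorname{dist}(x,\Omega)$, and $S_K$ denotes the support function of a convex body $K$.

\subsection{The relaxed problem}

We refer to \cite{AFP} for $SBV$ functions. The traces of $v$ on its jump set $J_v$ are $v_+>v_-$, and the unit normal $\nu_v$ points to the side of $v_+$. The following facts are used only in Sections~\ref{sec:poly} and~\ref{sec:smooth}. The second is a special case of \cite[Theorem 1.1]{K}.

\begin{teor}[\cite{CK,K}]\label{T:CK}
Let $\Omega$ be a convex body.
\begin{itemize}
\item[(i)] Problem \eqref{Pl} has a minimizer, and every minimizer takes values in $\{0\}\cup[c,1]$ for some $c>0$.
\item[(ii)] Let $A$ be convex and optimal for \eqref{Pl}, and let $\partial A$ have a tangent plane at $z\notin\overline\Omega$. Then $\partial A$ is smooth near $z$. There $u=u_A$ and the mean curvature $H$ of $\partial A$ satisfy
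\begin{equation}\label{EL}
|\nabla u|^2+(\beta H-2\beta^2)u^2+\lambda=0.
\end{equation}
\end{itemize}
\end{teor}

\subsection{The exterior Bernoulli problem}\label{sec:bern}

\begin{teor}\label{T:bern}
Let $K,K'$ be convex bodies and $\lambda>0$.
\begin{itemize}
\item[(i)] \textup{\cite{HS,KN}} There is a unique convex body $\B(K,\lambda)\supset\overline K$ with smooth boundary such that the harmonic function $U$ in $\B(K,\lambda)\setminus\overline K$, equal to $1$ on $\overline K$ and to $0$ on $\partial\B(K,\lambda)$, satisfies $|\nabla U|^2=\lambda$ on $\partial\B(K,\lambda)$. The set $\B(K,\lambda)$ increases with $K$ and decreases with $\lambda$.
\item[(ii)] \textup{\cite{Le}} For $0<t<1$ the set $\{U>t\}$ is convex. On its boundary $\nabla U\ne0$ and the principal curvatures are positive.
\item[(iii)] \textup{\cite{BS}} $\frac12\B(K,\lambda)+\frac12\B(K',\lambda)\subseteq\B(\frac12K+\frac12K',\lambda)$.
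\end{itemize}
\end{teor}

\begin{prop}\label{prop:bern}
For every $m>0$ there is $\lambda_0>0$ such that $A_0=\B(\Omega,\lambda_0)$ satisfies $|A_0\setminus\Omega|=m$. The principal curvatures of $\Gamma_0=\partial A_0$ are positive.
\end{prop}

\begin{proof}
By scaling, $\B(sK,\lambda/s^2)=s\B(K,\lambda)$. Hence $\B(\Omega,\lambda)\subseteq\B(\Omega,\lambda/s^2)\subseteq s\B(\Omega,\lambda)$ for $s\ge1$, and $|\B(\Omega,\lambda)\setminus\Omega|$ is continuous in $\lambda$. Comparison with the balls contained in $\Omega$, and with those containing $\Omega$, shows that it tends to $\infty$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. This gives $\lambda_0$.

Let $u_0$ be the potential of $A_0$ and $K=\{u_0>1/2\}$, so that $A_0=\B(K,4\lambda_0)$. By (ii), $S_K$ is smooth and positive on the sphere. If $R_\theta$ is the rotation of angle $\theta$ in any $2$-plane, it follows that $\frac12R_\theta K+\frac12R_{-\theta}K\subseteq sK$ with $s=1+C\theta^2$. By (iii) and (i),
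\[
\tfrac12R_\theta A_0+\tfrac12R_{-\theta}A_0\subseteq\B(sK,4\lambda_0)\subseteq\B(sK,4\lambda_0/s^2)=sA_0.
\]
So the second derivatives of $S_{A_0}$ along great circles are bounded from above. For $R$ large, $R-S_{A_0}$ is then a support function. Therefore $A_0$ is a Minkowski summand of a ball of radius $R$, and its principal curvatures are at least $1/R$.
\end{proof}

\subsection{Tangent cones}

All tangent cones of $\Omega$ contain a circular cone of fixed aperture, so $\gamma(\Omega)>0$. If $\partial\Omega$ is $C^1$, then $\gamma(\Omega)=1$. In the plane $\gamma(x)=\pi/(2\pi-\omega)$, where $\omega$ is the opening of $T_x$, so $\gamma(\Omega)>1/2$.

\begin{prop}\label{prop:holder}
Let $0<\alpha<\gamma(\Omega)$ and let $N$ be an open neighbourhood of $\overline\Omega$. If $u\colon N\to[0,1]$ is continuous, harmonic in $N\setminus\overline\Omega$ and equal to $1$ on $\overline\Omega$, then $1-u\le Cd^\alpha$, with $C=C(\Omega,N,\alpha)$.
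\end{prop}

\begin{proof}
Fix $x_0\in\partial\Omega$. The set $\Sp^{n-1}\setminus\overline{T_{x_0}}$ is Lipschitz, so its first eigenvalue is continuous under approximation from outside. We can therefore choose open convex cones $K'$, $K$, whose traces on the sphere satisfy $K'\Subset K\Subset T_{x_0}$, such that the positive homogeneous harmonic function $Z$ of $\R^n\setminus\overline{K'}$ vanishing on $\partial K'$ has degree larger than $\alpha$.

By convexity there is $r>0$ such that $(x+K)\cap B_r(x)\subset\Omega$ for all $x\in\partial\Omega$ near $x_0$. Since $Z\ge c>0$ on $\partial B_r\setminus K$, the maximum principle gives $1-u\le CZ(\cdot-x)$ in $B_r(x)\setminus\overline\Omega$. We conclude by compactness of $\partial\Omega$.
\end{proof}

\begin{prop}\label{prop:cube}
If $n\ge3$, then $\gamma<1/2$ at the vertices of a cube.
\end{prop}

\begin{proof}
Let $O=\{x_1,x_2,x_3<0\}\subset\R^3$ and $f(x)=\operatorname{dist}(x,O)$, so that $f^2=\sum_i(x_i)_+^2$. On $\Sp^2\setminus\overline O$, which has area $7\pi/2$, we have $|\nabla_{\Sp^2}f|^2=1-f^2$. Hence
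\[
\int_{\Sp^2}f^2=2\pi,\qquad\int_{\Sp^2}|\nabla_{\Sp^2}f|^2=\frac{3\pi}2,
\]
and the Rayleigh quotient of $f$ equals $3/4$. On the octant where $f=x_1$ we have $-\Delta_{\Sp^2}f=2f$, so $f$ does not minimize the quotient. The first eigenvalue is therefore less than $3/4$, and the exponent of $O$ is less than $1/2$. The cone $O\times\R^{n-3}$ has the same exponent and contains an orthant of $\R^n$.
\end{proof}

\section{The optimal layer for large $\beta$}\label{sec:large}

In this section $\Omega$ is an arbitrary convex body. We put $\delta=1/\beta$ and $g=\sqrt{\lambda_0}$, and we always assume that $\delta$ is small. The positive constants $c,C$ do not depend on $\delta$.

\subsection{Setting of the problem}

We first construct a candidate. If $w=\beta u$ on $\Gamma=\partial A$, the Robin condition gives $\nabla u=-w\nu+\delta\nabla_\Gamma w$, and \eqref{EL} becomes
\begin{equation}\label{ELw}
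w^2(1-\delta H)-\delta^2|\nabla_\Gamma w|^2=\lambda\qquad\text{on }\Gamma.
\end{equation}
This is a singular perturbation of the Bernoulli condition. For a small function $\eta$ on $\Gamma_0$, let $A_\eta$ be the set bounded by $\Gamma_\eta=\{y+\eta(y)\nu_0(y)\}$. We identify functions on $\Gamma_\eta$ with functions on $\Gamma_0$.

\begin{prop}\label{prop:crit}
For small $\delta$ there are $\lambda=\lambda_0+O(\delta)$ and a smooth function $\eta$ such that $A=A_\eta$ satisfies $|A\setminus\Omega|=m$, and $w=\beta u_A|_{\partial A}$ satisfies \eqref{ELw}. Moreover $\eta=\delta\eta_1+O(\delta^2)$ and $w=g+O(\delta)$ in $C^6(\Gamma_0)$, with $\eta_1$ as in \eqref{eta1}.
\end{prop}

\begin{proof}
Fix $s>n+7$ with $s+\frac12$ an integer, and write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Gamma_0)$. Let $H_\eta$ and $\nabla_\eta$ be the mean curvature and the tangential gradient of $\Gamma_\eta$. Let $\Lambda_\eta$ be defined as $\Lambda$, with $A_\eta$ in place of $A_0$.

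The map $\eta\mapsto\Lambda_\eta$ is smooth from a neighbourhood of $0$ in $H^{s+1}$ to $\mathcal L(H^{s+1},H^s)$. Indeed, extend $\eta$ linearly to an $H^{s+3/2}$ function supported in a collar of $\Gamma_0$, and pull the Laplacian back to $A_0$. The coefficients are unchanged near $\overline\Omega$ and depend smoothly on $\eta$ in the algebra $H^{s+1/2}$, so the claim follows from elliptic regularity. Since $\Lambda1=g$, Hadamard's formula gives
\[
\frac{d}{dt}\Big|_{t=0}\Lambda_{t\eta}1=-g(\Lambda+H_0)\eta.
\]

The harmonic function equal to $1$ on $\partial\Omega$ and to $\delta w$ on $\Gamma_\eta$ satisfies the Robin condition if and only if $w=\Lambda_\eta(1-\delta w)$. We thus look for a zero of
\[
\Phi(\eta,w,\lambda)=\Big(w-\Lambda_\eta(1-\delta w),\ \ w^2(1-\delta H_\eta)-|\nabla_\eta(\delta w)|^2-\lambda,\ \ |A_\eta\setminus\Omega|-m\Big).
\]
The target space is $Y=H^s\times H^s\times\R$, and the domain carries the norm
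\[
\|\eta\|_{s+1}+\delta\|\eta\|_{s+2}+\|w\|_s+\delta\|w\|_{s+1}+|\lambda|.
\]
Since $H_\eta$ is linear in the second derivatives of $\eta$, the second derivatives of $\Phi$ are bounded uniformly in $\delta$ on a fixed ball around $z_0=(0,g,\lambda_0)$. Also $\Phi(z_0)=\delta(g^2,-g^2H_0,0)$.

Let $\D=(1-\Delta_{\Gamma_0})^{1/2}$. The operator $\Lambda$ is non-negative, self-adjoint and pseudodifferential with principal symbol $|\xi|$ (see \cite{Ta}). In particular $\Lambda-\D$ is bounded on $H^s$. Up to an error $O(\delta)$ in operator norm,
\[
d\Phi(z_0)(\eta,\zeta,\ell)=\big(T_\delta(\eta,\zeta),0\big)+\Big(g(\Lambda-\D+H_0)\eta,\ -\ell,\ \int_{\Gamma_0}\eta\Big),
\]
where $T_\delta(\eta,\zeta)=\big((1+\delta\D)\zeta+g\D\eta,\ 2g\zeta-\delta g^2\D^2\eta\big)$. The solution of $T_\delta(\eta,\zeta)=(f_1,f_2)$ is
\[
\eta=\frac{2gf_1-(1+\delta\D)f_2}{g^2\D(2+\delta\D+\delta^2\D^2)},\qquad
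\zeta=\frac{f_2+g\delta\D f_1}{g(2+\delta\D+\delta^2\D^2)}.
\]
By the spectral theorem, $T_\delta^{-1}$ is uniformly bounded in our norms. Moreover its $\eta$-component, as an operator with values in $H^s$, differs by $O(\delta)$ from the one for $\delta=0$.

In the variables $(f_1,f_2,\ell)\in Y$, the differential $d\Phi(z_0)$ is therefore $O(\delta)$-close to a fixed operator, the one corresponding to
\[
\mathcal A(\eta,\zeta,\ell)=\Big(\zeta+g(\Lambda+H_0)\eta,\ 2g\zeta-\ell,\ \int_{\Gamma_0}\eta\Big).
\]
As $H_0>0$, the operator $\Lambda+H_0\colon H^{s+1}\to H^s$ is positive definite and invertible, and $\int_{\Gamma_0}(\Lambda+H_0)^{-1}1>0$. So $\mathcal A$ is invertible, and $d\Phi(z_0)^{-1}$ is uniformly bounded.

Let $z_1=\mathcal A^{-1}(-g^2,g^2H_0,0)$. It is smooth, and its first component solves \eqref{eta1}. We have $\Phi(z_0+\delta z_1)=O(\delta^2)$, so the contraction principle gives a zero $z_0+\delta z_1+O(\delta^2)$ of $\Phi$.

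Finally, if $\Gamma_\eta\in C^{k,\alpha}$, then $w\in C^{k,\alpha}$ by the Schauder estimates for the Robin problem. Then $H_\eta\in C^{k-1,\alpha}$ by \eqref{ELw}, and $\Gamma_\eta\in C^{k+1,\alpha}$. Hence $\eta$ is smooth.
\end{proof}

\begin{oss}\label{oss:pen}
One may also keep $\lambda=\lambda_0$ and drop the third component of $\Phi$. The same proof gives a solution of \eqref{ELw} with $\eta=O(\delta)$ and $w=g+O(\delta)$. Everything below then applies to \eqref{Pl}.
\end{oss}

From now on $A$, $\Gamma=\partial A$, $u=u_A$, $w$ and $\lambda$ are those of Proposition~\ref{prop:crit}. By Proposition~\ref{prop:bern}, $A$ is convex and $\Gamma$ has positive principal curvatures.

After pulling back to $A_0$, the function $u$ converges to $u_0$ uniformly, and in $C^5$ away from $\overline\Omega$. Hence on $\overline A\cap\{u\le1/2\}$ it is bounded in $C^5$ and satisfies $-x\cdot\nabla u\ge c$. For $s>1$ close to $1$, the maximum principle gives $u(x)-u(sx)\ge0$ in $\{u>1/4\}\setminus\overline\Omega$. By the strong maximum principle,
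\begin{equation}\label{star}
x\cdot\nabla u<0\qquad\text{in }\overline A\setminus\overline\Omega.
\end{equation}
Fix $0<\alpha<\gamma(\Omega)$, with $\alpha>1/2$ if $\gamma(\Omega)>1/2$. The gradient estimate for the positive harmonic function $1-u$ and Proposition~\ref{prop:holder} give
\begin{equation}\label{grad}
|\nabla u|\le C\,\frac{1-u}{d},\qquad 1-u\le Cd^\alpha\qquad\text{in }\{1/2\le u<1\}.
\end{equation}
Using a supporting hyperplane of $\Omega$, we also have
\begin{equation}\label{radial}
d(sx)\ge c(s-1)\qquad\text{for }x\in\partial\Omega,\ s\ge1.
\end{equation}

\subsection{A calibration}

Write $x\ne0$ as $x=\rho y$, with $\rho=\rho(x)>0$ and $y\in\Gamma$. Thus $A=\{\rho<1\}$. Extend the outer normal by $\nu(x)=\nu(y)$. Fix $\rho_0>0$, independent of $\delta$, such that $\{\rho\le2\rho_0\}\subset\Omega$.

\begin{prop}\label{prop:cal}
There are a $C^1$ field $\Psi\colon\{\rho\ge\rho_0\}\times[0,1)\to\R^n$ and continuous functions $\tau,\mu$ on $\{\rho\ge\rho_0\}$, with $0<\tau\le C\delta$, such that the following properties hold, where
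\[
L(x,t)=\tfrac14|\partial_t\Psi|^2-\divv_x\Psi.
\]
\begin{itemize}
\item[(a)] $\Psi$ and $\partial_t\Psi$ vanish at $t=0$. In $A\setminus\overline\Omega$ we have $u>\tau$ and $\partial_t\Psi(x,u(x))=-2\nabla u(x)$. On $\Gamma$ we have $\Psi(y,u(y))=\beta u^2\nu$.
\item[(b)] If $\rho\le1$, then $L<\mu$ for $t<\tau$, $L=\mu$ for $t\ge\tau$, and $\mu-\lambda\ge\frac\lambda2(\frac1\rho-1)$. If $\rho\ge1$, then $\lambda-L\ge\frac\lambda2(1-\frac1\rho)$ for all $t$.
\item[(c)] For every $\eps\in(0,1/2)$ there is $\beta(\eps)$ such that, for $\beta\ge\beta(\eps)$,
\[
|\Psi(x,t)|\le\beta t^2-\tfrac\beta8(t-\tau(x))_+^2\qquad\text{for }0\le t\le1-\eps.
\]
If $\gamma(\Omega)>1/2$, then $\beta(\eps)$ can be chosen independent of $\eps$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the field of dilates.} Let $x=\rho y$ and $u(y)\le t<1$. By \eqref{star} there is a unique $r=r(x,t)\ge\rho$ with $u(x/r)=t$. Set
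\[
p(x,t)=-\frac1r\nabla u\Big(\frac xr\Big).
\]
Then $p(\rho y,t)=p(y,t)/\rho$. Each dilate $U=u(\cdot/r)$ is harmonic and satisfies $\nabla U=-p(x,U)$. Taking the divergence,
\begin{equation}\label{burgers}
\divv_xp=p\cdot\partial_tp\qquad\text{for }t>u(y).
\end{equation}
Extend $p$ to $0\le t<u(y)$ by its Taylor polynomial of degree two at $t=u(y)$. The extension has the same homogeneity in $x$, and it is uniformly bounded in $C^2(\Gamma\times[0,1/2])$. Moreover
\[
p(y,u(y))=w\nu-\delta\nabla_\Gamma w,\qquad p(y,t)=g\nu+O(\delta+t).
\]

\emph{Step 2: the level $\tau$.} For $0\le\theta\le\delta/\rho_0$, the equation $G=p(y,\theta G)\cdot\nu(y)$ has a unique solution $G(y,\theta)\in[g/2,2g]$, by the contraction principle. It is uniformly bounded in $C^2$, and $G=g+O(\delta)$. Define $b(y,\theta)\perp\nu(y)$ by $p(y,\theta G)=G(\nu+b)$. Then $b$ is uniformly bounded in $C^2$, and $|b|\le C\delta$. At $\theta=\delta$ we have
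\begin{equation}\label{onGamma}
G=w,\qquad b=-\delta\,\nabla_\Gamma w/w.
\end{equation}
For $x=\rho y$ we take $\theta=\delta/\rho$ and put
\[
\tau(x)=\theta G(y,\theta),\qquad a(x)=\beta\tau(x)=G(y,\theta)/\rho,\qquad b(x)=b(y,\theta).
\]
Thus $p(x,\tau)=a(\nu+b)$, and the $x$-gradients of $\nu$, $b$ and $\log a$ are uniformly bounded. The function $\theta\mapsto\theta G$ has derivative $g+O(\delta)$ and equals $u(y)$ at $\theta=\delta$. Hence
\begin{equation}\label{tau}
\tau(x)-u(y)\ \text{ has the sign of }\ 1-\rho,\qquad|\tau(x)-u(y)|\le C\delta\,|1-1/\rho|.
\end{equation}

\emph{Step 3: definition of $\Psi$.} Let
\[
e(x,\sigma)=\frac{\nu+2(\sigma-1)b}{|\nu+2(\sigma-1)b|},\qquad
\Psi(x,t)=\begin{cases}\beta t^2\,e(x,t/\tau)&\text{if }t\le\tau,\\[4pt]
\beta\tau^2\nu+2\displaystyle\int_\tau^tp(x,t')\,dt'&\text{if }t\ge\tau.\end{cases}
\]
At $\sigma=1$ we have $e=\nu$ and $\partial_\sigma e=2b$. So at $t=\tau$ both expressions have the value $\beta\tau^2\nu$ and the $t$-derivative $2a(\nu+b)$. Therefore $\Psi$ is $C^1$.

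In $A\setminus\overline\Omega$ we have $u(x)-u(y)\ge c(1-\rho)$, so $u>\tau$ by \eqref{tau}. There $r(x,u(x))=1$, and on $\Gamma$ we have $\tau=u$. This proves (a).

\emph{Step 4: proof of (b).} For $t=\sigma\tau\le\tau$, since $e\perp\partial_\sigma e$,
\[
L=a^2\sigma^2\Big(1+\tfrac14\sigma^2|\partial_\sigma e|^2-\delta\divv_xe+\delta\sigma\,\partial_\sigma e\cdot\nabla\log a\Big).
\]
The bracket is $1+O(\delta)$ and its $\sigma$-derivative is $O(\delta)$. Hence $L$ is strictly increasing in $t\in[0,\tau]$. We define $\mu(x)=L(x,\tau(x))$. As $b$ is tangent to $\rho\Gamma$ and $\divv\nu=H(y)/\rho$, we find
\[
\rho^2\mu=G^2\big(1+|b|^2-\theta H+2\theta\,b\cdot\nabla_\Gamma\log G\big),
\]
where the right-hand side is evaluated at $(y,\theta)$. It is uniformly Lipschitz in $\theta$. At $\theta=\delta$, by \eqref{onGamma} and \eqref{ELw}, it equals
\[
w^2+\delta^2|\nabla_\Gamma w|^2-\delta Hw^2-2\delta^2|\nabla_\Gamma w|^2=\lambda.
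\]
Therefore
\begin{equation}\label{mu}
|\rho^2\mu-\lambda|\le C\delta\,|1-1/\rho|.
\end{equation}

For $t>\tau$ we have $\partial_tL=2(p\cdot\partial_tp-\divv_xp)$. This vanishes for $t>u(y)$ by \eqref{burgers}, and it is $O(\rho^{-2})$ for $t\le u(y)$. If $\rho_0\le\rho\le1$, then $\tau\ge u(y)$. So $L=\mu$ for $t\ge\tau$, and \eqref{mu} gives the lower bound on $\mu-\lambda$. If $\rho\ge1$, then \eqref{tau} and \eqref{mu} give, for all $t$,
\[
L\le\rho^{-2}\big(\lambda+C\delta(1-1/\rho)\big)\le\lambda-\tfrac\lambda2(1-1/\rho).
\]

\emph{Step 5: proof of (c).} For $t\le\tau$ we have $|\Psi|=\beta t^2$. For $t=\tau+s\le1/2$ with $s>0$,
\[
\Psi=(\beta\tau^2+2sa)\nu+2sab+O(s^2).
\]
Using $b\perp\nu$, $a=\beta\tau$ and $\sqrt{X^2+Y^2}\le X+Y^2/(2X)$, we get
\[
|\Psi|\le\beta\tau^2+2sa+(2\beta|b|^2+C)s^2\le\beta t^2-\tfrac\beta2s^2.
\]
For $1/2<t\le1-\eps$ we have $|\Psi|\le C(1+I_\eps)$, where
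\[
I_\eps=\sup_{y\in\Gamma}\int_{1/2}^{1-\eps}|p(y,t)|\,dt.
\]
Change variable by $t=u(sy)$. By \eqref{grad} we have $d(sy)\ge c\eps^{1/\alpha}$ in this range. So \eqref{grad} and \eqref{radial} give
\[
I_\eps\le C\sup_{y\in\Gamma}\int_{\{1/2<u(sy)<1-\eps\}}|\nabla u(sy)|^2\,ds
\le C\int_0^1\max\{\xi,\eps^{1/\alpha}\}^{2\alpha-2}\,d\xi.
\]
The last integral does not depend on $\beta$, and it is bounded uniformly in $\eps$ if $\alpha>1/2$. It now suffices to take $\beta/8\ge C(1+I_\eps)$.
\end{proof}

\begin{prop}\label{prop:ineq}
Let $\eps\in(0,1/2)$, $\beta\ge\beta(\eps)$, $v\in\mathcal K$ and $v^\eps=\min\{v,1-\eps\}$. Then, with $C$ independent of $\eps$,
\begin{equation}\label{ineq}
\begin{split}
\F_\lambda(v)-\F_\lambda(u)+C\eps\ \ge\ &\frac\lambda2\int_{\{v>0\}\triangle A}\Big|1-\frac1\rho\Big|\,dx
+\int_{(A\setminus\Omega)\cap\{0<v<\tau\}}\big(\mu-L(x,v)\big)\,dx\\
&+\frac\beta8\int_{J_{v^\eps}}(v^\eps_+-\tau)_+^2\,d\Hn.
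\end{split}
\end{equation}
\end{prop}

\begin{proof}
We may assume $\E(v)<\infty$. Let $\chi$ be a smooth function vanishing near $\{\rho\le\rho_0\}$ and equal to $1$ near $\R^n\setminus\Omega$. By the chain rule \cite[Theorem 3.96]{AFP}, the field $X=\chi\Psi(x,v^\eps(x))$ is locally in $SBV$.

The field $\Psi$ and its first derivatives are bounded for $t\le1-\eps$ and vanish at $t=0$. Since $|\{v>0\}|<\infty$ and (c) holds, $X$ is integrable and $\divv X$ is a finite measure. Its total mass is therefore zero:
\[
0=Q+\int_{\R^n\setminus\Omega}(\divv_x\Psi+\partial_t\Psi\cdot\nabla v^\eps)\,dx+\int_{J_{v^\eps}}[\Psi]\cdot\nu_v\,d\Hn.
\]
Here $[\Psi]=\Psi(x,v^\eps_+)-\Psi(x,v^\eps_-)$, and $Q=\int_\Omega\divv\big(\chi\Psi(x,1-\eps)\big)\,dx$ does not depend on $v$. Completing the square, we obtain
\begin{equation}\label{identity}
\begin{split}
\E(v^\eps)+\lambda|\{v>0\}\setminus\Omega|=Q&+\int_{\R^n\setminus\Omega}\big|\nabla v^\eps+\tfrac12\partial_t\Psi(x,v^\eps)\big|^2dx
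+\int_{\{v>0\}\setminus\Omega}\big(\lambda-L(x,v^\eps)\big)\,dx\\
&+\int_{J_{v^\eps}}\Big(\beta(v^\eps_+)^2+\beta(v^\eps_-)^2+[\Psi]\cdot\nu_v\Big)\,d\Hn.
\end{split}
\end{equation}
For $v=u$, by (a) and (b), the right-hand side equals
\[
Q+R_\eps+\int_{A\setminus\Omega}(\lambda-\mu)\,dx,\qquad R_\eps=\int_{\{1-\eps<u<1\}}|p(x,1-\eps)|^2\,dx.
\]

The flux of $-\nabla u$ through each level surface $\{u=t\}$, $1/2\le t<1$, equals $\int_\Gamma w\le C$. By the coarea formula, $\E(u)-\E(u^\eps)\le C\eps$. To estimate $R_\eps$, write $x=rz$ with $u(z)=1-\eps$. Then $\rho_0\le r<1$, and $1-r\le Cd(z)$ by \eqref{radial}. Hence, by \eqref{grad},
\[
R_\eps\le C\int_{\{u=1-\eps\}}d(z)\,|\nabla u(z)|^2\,d\Hn\le C\eps\int_{\{u=1-\eps\}}|\nabla u|\,d\Hn\le C\eps.
\]

Now subtract the identity for $u$ from \eqref{identity}, and use $\E(v)\ge\E(v^\eps)$. The terms involving $L$ and $\mu$ add up to
\[
\int_{A\setminus\{v>0\}}(\mu-\lambda)+\int_{(A\setminus\Omega)\cap\{v>0\}}\big(\mu-L(x,v^\eps)\big)+\int_{\{v>0\}\setminus A}\big(\lambda-L(x,v^\eps)\big).
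\]
We bound these from below by (b), and the jump term by (c). This gives \eqref{ineq}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $\gamma(\Omega)>1/2$ and let $\beta$ be large. Then \eqref{ineq} holds for every $\eps$. Let $v$ be admissible for \eqref{Pm}. Since $|\{v>0\}|\le|A|$, letting $\eps\to0$ we get
\[
\E(v)-\E(u)\ge\F_\lambda(v)-\F_\lambda(u)\ge0.
\]
So $u$ is a minimizer.

Suppose that $\E(v)=\E(u)$. The last term in \eqref{ineq} increases as $\eps$ decreases, so all three terms vanish. Thus $\{v>0\}=A$ up to a null set, $v\ge\tau$ almost everywhere in $A\setminus\Omega$, and $v_+\le\tau$ at $\Hn$-almost every point of $J_v$. The second fact gives $v_-\ge\tau$ on $J_v\cap A$, so $\Hn(J_v\cap A)=0$. Therefore $v\in H^1(A)$, and $v=u_A$ by strict convexity of the energy on $H^1(A)$. The remaining assertions follow from Propositions~\ref{prop:bern} and~\ref{prop:crit}. \qed

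\section{Loss of convexity}\label{sec:loss}

\subsection{Sharp points}

We first check that a minimizer cannot be equal to $1$ on part of the layer.

\begin{prop}\label{prop:smp}
If $v$ minimizes \eqref{Pm} or \eqref{Pl}, then $v<1$ almost everywhere outside $\Omega$.
\end{prop}

\begin{proof}
Let $\varphi=\min\{d,1/2\}$ and $s\in(0,1)$. The function $v_s=\min\{v,1-s\varphi\}$ belongs to $\mathcal K$ and has the same positivity set as $v$. From $\E(v)\le\E(v_s)$ we get
\[
\int_{\{v>1-s\varphi\}}|\nabla v|^2\,dx+\beta\int_{J_v}(v_+-1+s\varphi)_+\,d\Hn\le s^2|\{v>0\}|.
\]
As $s\to0$, the functions $f_s=(v-v_s)/s$ converge in $L^1$ to $\varphi\mathbf 1_{\{v=1\}}$. The jump part of $Df_s$ has mass $O(s)$. The absolutely continuous part is $(\nabla\varphi+\nabla v/s)\mathbf 1_{\{v>1-s\varphi\}}$. Since $\nabla v=0$ almost everywhere on $\{v=1\}$,
\[
\frac1s\int_{\{v>1-s\varphi\}}|\nabla v|\,dx\le C\,|\{1-s<v<1\}|^{1/2}\longrightarrow0.
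\]
Hence $D(\varphi\mathbf 1_{\{v=1\}})=\mathbf 1_{\{v=1\}}\nabla\varphi$ in $\R^n\setminus\overline\Omega$. This set is connected and $\varphi>0$ there, so $\mathbf 1_{\{v=1\}}$ is constant on it. The constant is $0$, because $|\{v>0\}|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Translate so that $x_0=0$, and suppose that $\Hn(J_v\cap B_r)=0$. Then $v\in H^1(B_r)$. For $0\le\psi\in C_c^\infty(B_r\setminus\overline\Omega)$, the function $(v-s\psi)_+$ is admissible and its positivity set is contained in that of $v$. Hence $1-v$ is superharmonic in $B_r\setminus\overline\Omega$. By Proposition~\ref{prop:smp} it is positive there.

Choose a smooth domain $\Sigma\Subset\Sp^{n-1}\setminus\overline{T_0}$ with first Dirichlet eigenvalue $\gamma'(\gamma'+n-2)$, where $0<\gamma'<1/2$. Let $\phi>0$ be its first eigenfunction. Comparison in the part of the cone over $\Sigma$ that lies in $B_{r/2}$ gives
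\[
1-v(x)\ge c|x|^{\gamma'}\phi(x/|x|).
\]
The function $1-v$ vanishes on $\Omega\cap B_s$, which has measure at least $cs^n$. By the Poincar\'e inequality, for small $s$,
\[
\int_{B_s}|\nabla v|^2\,dx\ge cs^{-2}\int_{B_s}(1-v)^2\,dx\ge cs^{n-2+2\gamma'}.
\]
Now set $v$ equal to zero in $B_s\setminus\Omega$. This removes the Dirichlet energy above, does not increase the volume, and adds a surface energy of at most $C\beta s^{n-1}$. Since $2\gamma'<1$, the total energy decreases for small $s$, a contradiction.

(ii) We return to the coordinates of Section~\ref{sec:large}. A minimizer $v_\beta$ satisfies $\F_\lambda(v_\beta)\le\F_\lambda(u)$. By \eqref{ineq}, for $\beta\ge\beta(\eps)$,
\[
\int_{\{v_\beta>0\}\triangle A}|1-1/\rho|\,dx\le C\eps,\qquad\text{and so}\qquad|\{v_\beta>0\}\triangle A|\le C\sqrt\eps.
\]
As $\eps$ is arbitrary and $A\to A_0$, the first claim follows.

If a convex set $A'$ were optimal, then $x_0\in\partial A'$ by (i). So $A'$ would miss a half-space whose boundary passes through $x_0$. Since $x_0$ is interior to $A_0$, this gives $|A_0\setminus A'|\ge c>0$, which is impossible for large $\beta$.

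For problem \eqref{Pl} the proof is the same, using Remark~\ref{oss:pen}.
\end{proof}

\subsection{Polygons}\label{sec:poly}

In the plane convexity fails for a different reason. The free boundary is forced to pass through the vertex. A balance of forces then fixes the contact angle, as in Young's law, and this angle is too large for a convex curve.

\begin{proof}[Proof of Theorem~\ref{T3}]
Place the vertex at the origin. Suppose that $A$ is convex and optimal, and let $u=u_A$. We call the points of $\partial A\setminus\overline\Omega$ \emph{free}.

\emph{Step 1: the free boundary.} At a free point $u$ is continuous \cite{Ni}, and it is positive by Theorem~\ref{T:CK}(i). If the point were a corner of $A$, cutting off a small isosceles triangle would decrease $\F_\lambda$. So, by Theorem~\ref{T:CK}(ii), the free boundary is smooth. If $\kappa$ is its curvature and $u_s$ the tangential derivative, \eqref{EL} reads
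\begin{equation}\label{EL2}
\kappa u^2=u^2-u_s^2-\tfrac14.
\end{equation}
Since $\kappa\ge0$ and $u\le1$, at every free point we have
\begin{equation}\label{bounds}
u\ge\tfrac12,\qquad\kappa\le\tfrac34,\qquad|\nabla u|^2=u^2+u_s^2\le\tfrac74.
\end{equation}

\emph{Step 2: the vertex lies on $\partial A$.} Suppose instead that $0\in A$. Let $e$ be an outer unit normal to $\Omega$ at $0$. Then $S_\Omega(e)=0<t:=S_A(e)$, so the points of $\partial A$ with normal $e$ are free.

The function $\psi(z)=1-z\cdot e/(1+t)$ satisfies $\psi\ge1$ in $\Omega$ and $\psi\ge|\nabla\psi|$ on $\overline A$. In particular $\partial_\nu\psi+\psi\ge0$ on $\partial A$. Testing the equation of $u$ with $(u-\psi)_+$ gives $u\le\psi$. At a point with normal $e$ we get $1/2\le1/(1+t)$, that is, $S_A(e)\le1$.

Parametrize these normals by an angle $|\phi|\le\phi_0=(\pi-\omega)/2$. By \eqref{bounds}, $S_A''+S_A\ge4/3$ in the sense of distributions. The interval has length less than $\pi$, so the maximum principle gives
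\[
S_A(\phi)\le\frac43-\frac{\cos\phi}{3\cos\phi_0}.
\]
At $\phi=0$ the right-hand side is $\frac43-\frac1{3\sin(\omega/2)}\le0$. This contradicts $S_A>0$.

\emph{Step 3: the energy over a side.} Given a side of $\Omega$, choose coordinates $(x,y)$ in which it is $(0,\ell)\times\{0\}$ and $\Omega\subset\{y<0\}$. Over this side the layer is $\{0<y<h(x)\}$, with $h\ge0$ concave. Its energy is
\[
E=\int_0^\ell\Big(u(x,h)^2\sqrt{1+h'^2}+\int_0^h\big(|\nabla u|^2+\tfrac14\big)\,dy\Big)dx
\ge\int_0^\ell\Big(\frac1{1+h}+\frac h4\Big)dx\ge\frac34\ell.
\]
The competitor $(1-d/2)\mathbf 1_{\{d<1\}}$ shows that $\F_\lambda(u)-\frac14|\Omega|\le\frac34P(\Omega)+\pi$, where $P(\Omega)$ is the perimeter. The regions over different sides are disjoint. Hence, for every side,
\begin{equation}\label{side}
E\le\tfrac34\ell+\pi.
\end{equation}

By Step 2 and convexity, one of the two sides issuing from $0$ forms an angle $\vartheta<\pi/2$ with the adjacent arc of $\partial A$. We fix this side. Then $h(0^+)=0$, $h'(0^+)=\tan\vartheta$ and $\ell\ge540$. If $\vartheta=0$, then $h\equiv0$ and $E=\ell$, against \eqref{side}. So $\vartheta>0$, $h>0$ on $(0,\ell)$, and the graph of $h$ is free.

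\emph{Step 4: $\cos\vartheta\ge2/\sqrt7$.} Extend $W=1-u$ oddly across $\{y=0\}$. Near the origin it is harmonic in $\{|y|<h(x)\}$. In polar coordinates $(r,\phi)$, this set is contained in the sector $\{|\phi|<\vartheta\}$.

Let $f=(|\nabla W|-\sqrt7/2)_+$, extended by zero. By \eqref{bounds} it is subharmonic in a punctured disc. It belongs to $L^2$, so $f\le C/r$ by the mean value inequality. Choose $1<q<\pi/(2\vartheta)$. Comparing $f$ in the sector with $(C'r^q+\eps r^{-q})\cos q\phi$ and letting $\eps\to0$, we get $f\le C'r^q$. Hence $W$ is Lipschitz near $0$, $W(0)=0$, and $\limsup_{z\to0}|\nabla W(z)|\le\sqrt7/2$.

Along a sequence $s\to0$, the functions $W(s\,\cdot)/s$ converge to a harmonic function $W_0$ in $\{0<\phi<\vartheta\}$, with $|\nabla W_0|\le\sqrt7/2$ and $W_0=0$ on $\{\phi=0\}$. On the graph of $h$ we have $\partial_\nu W=u\to1$. So $\partial_\nu W_0=1$ weakly on $\{\phi=\vartheta\}$.

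The function $W_0-y/\cos\vartheta$ solves the homogeneous mixed problem in the sector and is bounded by $Cr$. The separated solutions of that problem have degrees $\pm(2k+1)\pi/(2\vartheta)$, all of modulus larger than $1$. Hence $W_0=y/\cos\vartheta$, and $1/\cos\vartheta\le\sqrt7/2$.

\emph{Step 5: $\cos\vartheta\le\frac34+\frac\pi\ell$.} Write $h'=\tan\theta$ and set
\[
\mathcal J(x)=u(x,h)^2\cos\theta+\int_0^h\big(u_y^2-u_x^2+\tfrac14\big)\,dy.
\]
This is the conserved quantity associated with translations along the side. To check this, let $s$ be arc length on the graph, so that $\theta_s=-\kappa$. We have $\partial_x(u_y^2-u_x^2)=2\partial_y(u_xu_y)$, and $u_x=0$ on $\{y=0\}$. Hence the $s$-derivative of the integral is
\[
2u_xu_y\cos\theta+\big(u_y^2-u_x^2+\tfrac14\big)\sin\theta=2u_su_\nu\cos\theta+\big(u_s^2-u_\nu^2+\tfrac14\big)\sin\theta.
\]
The $s$-derivative of $u^2\cos\theta$ is $2uu_s\cos\theta+\kappa u^2\sin\theta$. The sum of the two vanishes, by $u_\nu=-u$ and \eqref{EL2}.

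So $\mathcal J$ is constant. Letting $x\to0$ and using the gradient bound of Step 4, we find $\mathcal J=\cos\vartheta$. Since $\mathcal J$ is at most the integrand defining $E$, inequality \eqref{side} proves the claim.

Steps 4 and 5 are incompatible, because $\frac34+\frac\pi{540}<0.7559<\frac2{\sqrt7}$.
\end{proof}

\subsection{Smooth bodies}\label{sec:smooth}

\begin{proof}[Proof of Corollary~\ref{C4}]
Fix $\beta$ and $\lambda$. Let $M(\Omega)$ be the infimum in \eqref{Pl}, and let $M_c(\Omega)$ be the infimum of $\F_\lambda(u_A)$ over convex sets $A\supseteq\Omega$.

The infimum $M_c$ is attained. Indeed, a minimizing sequence $A_k$ has bounded volume and contains $\Omega$, so it is bounded. Up to a subsequence, $A_k\to A$ in the Hausdorff distance, and $u_k=u_{A_k}$ converges weakly in $H^1_{\rm loc}(A)$ to some $v\in H^1(A)$. The volume converges and the Dirichlet integral is lower semicontinuous. For every open set $N\supset\partial A$, the lower semicontinuity of the total variation of $u_k^2$ on $N$ gives
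\[
\int_{\partial A}v^2\,d\Hn\le\liminf_k\int_{\partial A_k}u_k^2\,d\Hn+C|N|^{1/2}.
\]
Letting $|N|\to0$, we see that $A$ attains $M_c$.

Both $M$ and $M_c$ increase with $\Omega$, and they are multiplied by at most $s^n$ under a dilation of ratio $s\ge1$. So they are continuous in the Hausdorff distance.

For suitable $\beta$ and $\lambda$ there is a convex body with $M<M_c$. This follows from Theorem~\ref{T3} if $n=2$, and from Theorem~\ref{T2} and Proposition~\ref{prop:cube} if $n\ge3$. The strict inequality persists for a nearby body $\Omega$ with smooth, positively curved boundary.

Let $v$ minimize \eqref{Pl} for this body, and put $m=|\{v>0\}\setminus\Omega|$. Then $m>0$, since otherwise $v=u_\Omega$ and $M=M_c$. The function $v$ minimizes \eqref{Pm}, and every minimizer of \eqref{Pm} also minimizes \eqref{Pl}. Hence no convex set is optimal.
\end{proof}

\subsection{Final remarks}

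The correction $\eta_1$ in \eqref{eta1} is driven by $-H_0/2$. This is a counterpart, for layers of any thickness, of the conclusion of \cite{ACNT} that the insulator is withdrawn from regions of large mean curvature.

Theorem~\ref{T3} also bears on the scaling of \cite{ACNT}, in which the conductivity is $\eps$ and therefore $\beta$ is of order $1/\eps$. A dilation by $\beta$ reduces \eqref{Pl} with $\lambda=\beta^2/4$ to the parameters of Theorem~\ref{T3}. So, for this $\lambda$ and all small $\eps$, the optimal layer around a fixed convex polygon with an angle of at most $28^\circ$ is not convex.

The threshold $\beta_0$ in Theorem~\ref{T1} is not explicit. Theorem~\ref{T2} does not determine the shape of the defect at a sharp point, and our results do not cover the case $\gamma(\Omega)=1/2$. We end with the corresponding questions.

\begin{open}
Decide whether the optimal insulator is convex for large $\beta$ when $\gamma(\Omega)=1/2$. When $\Omega\subset\R^3$ is a cube, decide whether, for large $\beta$, the optimal insulator is a smooth convex body from which eight small cavities have been removed.
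\end{open}

\end{document}
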